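# Metric compositionality of probabilistic process calculi by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebler, Larsen and Tini showed that the standard operators of probabilistic process calculi are Lipschitz continuous for the bisimilarity metric, provided that a discount is used for unbounded iteration and replication. We give a shorter proof that treats the operators together. Each operational rule receives a cost, which is read off its target, and one induction shows that a proposed distance bound holds as soon as no rule costs more. The resulting bounds are optimal. They agree with the published ones except where those fail, as we show by examples.

## 1. Introduction

A probabilistic process algebra builds systems from components that make both nondeterministic and random choices. Its terms denote probabilistic transition systems [Seg95]. Bisimilarity is too fragile for comparing such systems, since the slightest change of a probability can destroy it. Bisimulation metrics [DGJP04, BW05, DCPP06] measure instead how much two behaviors differ, with differences after $k$ steps discounted by $\lambda^k$ for a fixed $\lambda\in(0,1]$.

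Reasoning by components then requires that composing close processes gives close processes. The first criteria of this kind were non-expansiveness [DGJP04] and non-extensiveness [BBLM13]. Gebler, Larsen and Tini [GLT16] proposed uniform continuity, which also accommodates recursion. Their main result (Theorems 3.5, 3.8, 4.6 and 4.7 there) says that, in any extension of the calculus by further operators:

- action prefix and the alternative compositions are non-extensive, and all standard non-recursive operators are non-expansive;
- finite iteration, finite replication and probabilistic replication are Lipschitz continuous;
- infinite iteration, infinite replication and both Kleene stars are Lipschitz continuous if $\lambda<1$.

Their proof goes operator by operator. For parallel composition it constructs a congruence closure of the metric and inducts on the number of occurrences of the operator. Recursive operators are unfolded by bisimilarity laws, and their probabilistic variants are argued separately.

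The closest other work is that of Gebler and Tini on general rule formats. They bound distances by a fixed point over multiplicities of process copies [GT14], and by Lipschitz factors for the $k$-step distances that are checked against the rules [GT15, GT18]. We owe to them the idea of checking a bound rule by rule along the approximations of the metric. From [GLT16] we take the use of independent optimal matchings and the formula for synchronous composition, written $u\boxplus v$ below.

Our observation is that evaluating rule targets with $\boxplus$ already gives the optimal bounds, with one number per rule. We need no congruence closure, unfolding law, domain of multiplicities or step-indexed family of factors. The contributions are the following.

1. We prove a test for distance bounds by one induction (Theorem 2.4).
2. We derive the whole main result of [GLT16] from this test and two tables of costs (Theorems 3.6 and 4.5).
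3. We show that the bounds are attained (Propositions 3.3 and 4.2). This part is not needed for item 2. It shows that some auxiliary bounds of [GLT16] are false as printed, and supplies the correct ones (Remarks 3.4 and 4.3).

## 2. Preliminaries

### 2.1 Probabilistic transition systems

*Processes* are the closed terms over a signature. The countable set $A$ of actions contains a termination action $\surd$. Distributions over processes are discrete. We write $\delta(t)$ for a Dirac distribution and $\pi\oplus_p\pi'$ for $p\pi+(1-p)\pi'$. For an operator $f$, the distribution $f(\pi_1,\dots,\pi_n)$ is the law of $f(S_1,\dots,S_n)$, where the $S_i$ are independent with laws $\pi_i$.

Transitions have the form $s\xrightarrow{a}\pi$. As in [GLT16], systems are *image-finite*: each set $\mathrm{der}(s,a)=\{\pi : s\xrightarrow{a}\pi\}$ is finite.

### 2.2 Bisimulation metric

Pseudometrics take values in $[0,1]$ and are ordered pointwise. A *matching* of $\pi$ and $\pi'$ is a pair $(S,T)$ of random processes with these laws. For a pseudometric $e$ put

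$$\mathbf K(e)(\pi,\pi')=\min_{(S,T)}\mathbb E\,e(S,T),\qquad \mathbf B(e)(s,t)=\sup_{a\in A}\mathbf H(\lambda\mathbf K(e))\big(\mathrm{der}(s,a),\mathrm{der}(t,a)\big).$$

The minimum is over matchings, and $\mathbf H$ is the Hausdorff lifting, with $\inf\emptyset=1$ and $\sup\emptyset=0$. The map $\mathbf B$ is monotone on pseudometrics, and the *bisimilarity metric* $\mathbf d$ is its least fixed point [DCPP06].

Say that $t$ *answers* $s\xrightarrow{a}\pi$ *within* $r$ if $t\xrightarrow{a}\pi'$ for some $\pi'$ with $\lambda\mathbf K(e)(\pi,\pi')\le r$. The definition and image-finiteness give:

**(B)** If each of $s,t$ answers every transition of the other within $r$, then $\mathbf B(e)(s,t)\le r$. For $r<1$ the converse holds.

As for any monotone map on a complete lattice, the *iterates*

$$\mathbf d_0=0,\qquad \mathbf d_{\alpha+1}=\mathbf B(\mathbf d_\alpha),\qquad \mathbf d_\alpha=\sup_{\beta<\alpha}\mathbf d_\beta\quad(\alpha\text{ a limit ordinal})$$

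increase and are eventually equal to $\mathbf d$. They take values in $[0,\lambda]\cup\{1\}$, because $\mathbf B(e)(s,t)$ is at most $\lambda$ when $s$ and $t$ enable the same actions, and is $1$ otherwise.

**Lemma 2.1.** *Let $e$ be a pseudometric and $K=\mathbf K(e)$.*

*(a) $K(\delta(s),\delta(t))=e(s,t)$, and $K(\sum_i p_i\pi_i,\sum_i p_i\pi_i')\le\sum_i p_iK(\pi_i,\pi_i')$ for convex combinations.*

*(b) Let $z\colon[0,1]^n\to[0,\infty)$ be concave in each argument separately. If $e(f(\vec s),f(\vec t))\le z(e(s_1,t_1),\dots,e(s_n,t_n))$ for all $\vec s,\vec t$, then*

$$K(f(\vec\pi),f(\vec\pi'))\le z(K(\pi_1,\pi_1'),\dots,K(\pi_n,\pi_n')).$$

*Proof.* Two Dirac distributions have only one matching. For the rest, take independent optimal matchings $(S_i,T_i)$ of $\pi_i$ and $\pi_i'$. In (a), use the matching $(S_I,T_I)$, where $I$ is an independent index with law $(p_i)$. In (b), use $(f(\vec S),f(\vec T))$. Its expected distance is at most $\mathbb E\,z(e(S_1,T_1),\dots,e(S_n,T_n))$. By independence, Jensen's inequality applies to one argument at a time. ∎

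Part (b) strengthens [GLT16, Theorem 2.20], which assumes joint concavity. The weaker hypothesis matters: we apply it to $1-(1-u)(1-v)$, which is not jointly concave.

### 2.3 PGSOS specifications

A *PGSOS rule* [Bar04] has a conclusion $f(x_1,\dots,x_n)\xrightarrow{a}\theta$ with distinct variables $x_i$. Its premises have the forms $x_i\xrightarrow{a'}\mu$ and $x_i\overset{a'}{\nrightarrow}$, with pairwise distinct distribution variables $\mu$. The *target* $\theta$ is built by convex combinations and operators from these variables and from Dirac distributions of terms over the $x_i$.

A specification has finitely many rules for each operator and label. It induces an image-finite system whose transitions are exactly the conclusions of the rule instances with true premises. We fix any specification in which the standard operators have exactly the rules given in Sections 3.1 and 4.1. Its other operators are arbitrary.

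**Lemma 2.2.** *Let $u_i=\mathbf B(e)(s_i,t_i)<1$ for all $i$. Suppose that an instance $\sigma$ of a rule derives $f(\vec s)\xrightarrow{a}\sigma(\theta)$. Then an instance $\sigma'$ of the same rule derives $f(\vec t)\xrightarrow{a}\sigma'(\theta)$, with $\lambda\mathbf K(e)(\sigma(\mu),\sigma'(\mu))\le u_i$ for each premise $x_i\xrightarrow{a'}\mu$.*

*Proof.* Put $\sigma'(x_i)=t_i$. By (B), choose $\sigma'(\mu)$ from an answer of $t_i$ to $s_i\xrightarrow{a'}\sigma(\mu)$ within $u_i$. The negative premises still hold, since $s_i$ and $t_i$ enable the same actions. ∎

### 2.4 The cost of a rule

For $u,v\in[0,\lambda]$ put

$$u\boxplus v=u+v-uv/\lambda=\lambda\big(1-(1-u/\lambda)(1-v/\lambda)\big).$$

This operation on $[0,\lambda]$ is monotone, and $\max(u,v)\le u\boxplus v\le u+v-uv$. Up to the scale $\lambda$, it is the probability that at least one of two independent events occurs.

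**Definition 2.3 (Bounds and costs).** Let $F$ be a set of operators, with a monotone *bound* $z_f\colon[0,\lambda]^n\to[0,\lambda]$ for each $n$-ary $f\in F$. An iterate $e$ *obeys* $z_f$ if

$$e(f(\vec s),f(\vec t))\le z_f(e(s_1,t_1),\dots,e(s_n,t_n))\quad\text{whenever all }e(s_i,t_i)<1.$$

A binary operator $\circ\in F$ is *multiplicative* if $z_\circ(u,v)\le u\boxplus v$ for all $u,v$. Given a rule with source $f(x_1,\dots,x_n)$ and given $\vec u\in[0,\lambda]^n$, the *cost* of its target is computed by

$$\begin{aligned}
\mathrm{cost}(\mu)&=u_i&&\text{for a premise }x_i\xrightarrow{a}\mu,\\
\mathrm{cost}(\delta(0))&=0&&\text{for the stop process }0,\\
\mathrm{cost}(\delta(x_i))&=\lambda u_i,\\
\mathrm{cost}(\delta(f'(x_1,\dots,x_n)))&=\lambda z_{f'}(\vec u)&&\text{for }f'\in F,\\
\mathrm{cost}(\theta\oplus_p\theta')&=p\,\mathrm{cost}(\theta)+(1-p)\,\mathrm{cost}(\theta'),\\
\mathrm{cost}(\theta\circ\theta')&=\mathrm{cost}(\theta)\boxplus\mathrm{cost}(\theta')&&\text{for multiplicative }\circ.
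\end{aligned}$$

**Theorem 2.4.** *Suppose that, for every $f\in F$ and every $\vec u$, the target of each rule for $f$ has a cost, and that this cost is at most $z_f(\vec u)$. Then every iterate, and in particular $\mathbf d$, obeys all the bounds $z_f$.*

*Proof.* We induct on the iterate. The case $\mathbf d_0$ is trivial, and the bounds pass to suprema because they are monotone. So let the iterate $e$ obey all bounds, and write $\hat e=\lambda\mathbf K(e)$. We show that $\mathbf B(e)$ obeys them.

If $\circ$ is multiplicative, then for all processes

$$e(s_1\circ s_2,t_1\circ t_2)\le 1-(1-e(s_1,t_1))(1-e(s_2,t_2)).$$

Indeed, the right side is $1$ if either distance in it is $1$, and otherwise the induction hypothesis applies. The right side is affine in each distance, so Lemma 2.1(b), multiplied by $\lambda$, gives

$$\hat e(\pi_1\circ\pi_2,\pi_1'\circ\pi_2')\le\hat e(\pi_1,\pi_1')\boxplus\hat e(\pi_2,\pi_2').\tag{1}$$

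Now let $f\in F$ and $u_i=\mathbf B(e)(s_i,t_i)<1$ for all $i$. Take any transition $f(\vec s)\xrightarrow{a}\sigma(\theta)$, and let $\sigma'$ be given by Lemma 2.2. By induction on $\theta$,

$$\hat e(\sigma(\theta),\sigma'(\theta))\le\mathrm{cost}(\theta).$$

For a variable $\mu$, this is the choice of $\sigma'$. For the three Dirac clauses, use Lemma 2.1(a) and $e(s_i,t_i)\le u_i$, and in the last of them the hypothesis that $e$ obeys $z_{f'}$. For $\oplus_p$ use Lemma 2.1(a), and for $\circ$ use (1).

Thus $f(\vec t)$ answers every transition of $f(\vec s)$ within $z_f(\vec u)$. By symmetry and (B), $\mathbf B(e)(f(\vec s),f(\vec t))\le z_f(\vec u)$. ∎

## 3. Non-recursive processes

### 3.1 Non-recursive process combinators

The constant $0$ has no transitions. The constant $\varepsilon$ and the probabilistic prefix have the axioms

$$\varepsilon\xrightarrow{\surd}\delta(0),\qquad a.\textstyle\bigoplus_{i=1}^n[p_i]x_i\xrightarrow{a}\sum_{i=1}^n p_i\delta(x_i).$$

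Table 1 gives the rules of [GLT16] for alternative, sequential and parallel composition. In both of our tables, $a$ is any action, $c$ is any action other than $\surd$, and $p\in(0,1)$. Synchronous composition $\mid$ has the rules of $\parallel_A$, and asynchronous composition $\mid\mid\mid$ has those of $\parallel_\emptyset$. In the cost column, $u$ belongs to $x$ and $v$ to $y$.

**Table 1.** Non-recursive combinators.

| Source | Premises | Label | Target | Cost |
|---|---|---|---|---|
| $x+y$ | $x\xrightarrow{a}\mu$ | $a$ | $\mu$ | $u$ |
| | $y\xrightarrow{a}\nu$ | $a$ | $\nu$ | $v$ |
| $x+_py$ | $x\xrightarrow{a}\mu,\ y\overset{a}{\nrightarrow}$ | $a$ | $\mu$ | $u$ |
| | $x\overset{a}{\nrightarrow},\ y\xrightarrow{a}\nu$ | $a$ | $\nu$ | $v$ |
| | $x\xrightarrow{a}\mu,\ y\xrightarrow{a}\nu$ | $a$ | $\mu\oplus_p\nu$ | $pu+(1-p)v$ |
| $x;y$ | $x\xrightarrow{c}\mu$ | $c$ | $\mu;\delta(y)$ | $u\boxplus\lambda v$ |
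| | $x\xrightarrow{\surd}\mu,\ y\xrightarrow{a}\nu$ | $a$ | $\nu$ | $v$ |
| $x\parallel_By$ | $x\xrightarrow{c}\mu,\ y\xrightarrow{c}\nu,\ c\in B$ | $c$ | $\mu\parallel_B\nu$ | $u\boxplus v$ |
| | $x\xrightarrow{c}\mu,\ c\notin B$ | $c$ | $\mu\parallel_B\delta(y)$ | $u\boxplus\lambda v$ |
| | $y\xrightarrow{c}\nu,\ c\notin B$ | $c$ | $\delta(x)\parallel_B\nu$ | $\lambda u\boxplus v$ |
| | $x\xrightarrow{\surd}\mu,\ y\xrightarrow{\surd}\nu$ | $\surd$ | $\delta(0)$ | $0$ |
| $x\mid\mid\mid_py$ | $x\xrightarrow{c}\mu,\ y\overset{c}{\nrightarrow}$ | $c$ | $\mu\mid\mid\mid_p\delta(y)$ | $u\boxplus\lambda v$ |
| | $x\overset{c}{\nrightarrow},\ y\xrightarrow{c}\nu$ | $c$ | $\delta(x)\mid\mid\mid_p\nu$ | $\lambda u\boxplus v$ |
| | $x\xrightarrow{c}\mu,\ y\xrightarrow{c}\nu$ | $c$ | $(\mu\mid\mid\mid_p\delta(y))\oplus_p(\delta(x)\mid\mid\mid_p\nu)$ | $p(u\boxplus\lambda v)+(1-p)(\lambda u\boxplus v)$ |
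| | $x\xrightarrow{\surd}\mu,\ y\xrightarrow{\surd}\nu$ | $\surd$ | $\delta(0)$ | $0$ |

### 3.2 Distance between non-recursive processes

**Proposition 3.1.** *For all processes,*

*(a) $\mathbf d(a.\bigoplus_i[p_i]s_i,\ a.\bigoplus_i[p_i]t_i)\le\lambda\sum_ip_i\,\mathbf d(s_i,t_i)$.*

*If $u=\mathbf d(s_1,t_1)<1$ and $v=\mathbf d(s_2,t_2)<1$, then $\mathbf d(s_1\circ s_2,t_1\circ t_2)$ is at most*

*(b) $\max(u,v)$ for $+$ and $+_p$;*

*(c) $\max(u\boxplus\lambda v,\ v)$ for sequential composition;*

*(d) $u\boxplus v$ for $\mid$, and for $\parallel_B$ with $B\not\subseteq\{\surd\}$;*

*(e) $\max(u\boxplus\lambda v,\ \lambda u\boxplus v)$ for $\mid\mid\mid$ and $\mid\mid\mid_p$, and for $\parallel_B$ with $B\subseteq\{\surd\}$.*

*Proof.* Part (a) follows from $\mathbf d=\mathbf B(\mathbf d)$ and Lemma 2.1(a). The bounds (b)–(e) are monotone and at most $u\boxplus v$. Hence all these operators are multiplicative, and the costs are as in Table 1. No cost exceeds the bound of its operator; note that the first rule for $\parallel_B$ is absent when $B\subseteq\{\surd\}$. Apply Theorem 2.4. ∎

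We next show that the bounds are attained, by adapting the witnesses of [GLT16]. For all statements on attainment, and for their negative consequences, we assume that $A\setminus\{\surd\}$ contains distinct actions $a_1,a_2,b$.

Let $Q$ be the set of processes built from the combinators of Sections 3.1 and 4.1 without a $b$-prefix. By induction on terms, no member of $Q$ can perform $b$, and transitions from $Q$ stay in $Q$. Put $\varphi(s)=\inf_{t\in Q}\mathbf d(s,t)$.

**Lemma 3.2.** *If $s$ can perform $b$, then $\varphi(s)=1$. If $s\xrightarrow{a}\pi$, then $\varphi(s)\ge\lambda\sum_w\pi(w)\varphi(w)$.*

*Proof.* The first claim follows from (B). For the second, let $t\in Q$ with $\mathbf d(s,t)<1$. Then $t$ answers the transition within $\mathbf d(s,t)$, by some $\pi'$ supported in $Q$. Every matching $(S,T)$ of $\pi$ and $\pi'$ has $\mathbf d(S,T)\ge\varphi(S)$. ∎

In particular, suppose that a transition of $w$ leads with probability $u/\lambda$ to a process that can perform $b$, and otherwise to $w'$. Then

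$$\varphi(w)\ge u+(\lambda-u)\varphi(w')=u\boxplus\lambda\varphi(w').\tag{2}$$

**Proposition 3.3.** *For all prescribed argument distances $u_i\in[0,\lambda]\cup\{1\}$, the bounds of Proposition 3.1 are attained. Here (b)–(e) are read as $1$ when some $u_i=1$.*

*Proof.* Put $t_i=\varepsilon+a_i.\varepsilon$ and

$$s_i=\varepsilon+a_i.\big([1-u_i/\lambda]\varepsilon\oplus[u_i/\lambda]b.0\big)\ \text{ if }u_i<1,\qquad s_i=\varepsilon+b.0\ \text{ if }u_i=1,$$

omitting branches of probability zero. Then $\mathbf d(s_i,t_i)=u_i$. For (a), use the action $a_1$ in every argument. All $t_i$ then coincide, so the matching is unique and equality holds.

For (b), (c) and (e), we have $t_1\circ t_2\in Q$, so it suffices to bound $\varphi(s_1\circ s_2)$ from below. If some $u_i=1$, then $s_1\circ s_2$ can perform $b$. Otherwise write $u=u_1$ and $v=u_2$, and apply (2).

- In (b), the $a_1$-transition gives $u$ and the $a_2$-transition gives $v$.
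- In (c) and (e), the $a_1$-transition leads to $b.0\circ s_2$ or to $\varepsilon\circ s_2$. The $a_2$-transition of the latter shows $\varphi(\varepsilon\circ s_2)\ge v$, so we obtain $u\boxplus\lambda v$.
- In (e), the opposite order gives $\lambda u\boxplus v$. In (c), $s_1$ can terminate, so the $a_2$-transition is available at once and gives $v$.

For (d), replace both $a_1$ and $a_2$ by one synchronizing action $a\ne\surd$, and choose $b\neq a$. The only $a$-derivative of $t_1\circ t_2$ is $\delta(\varepsilon\circ\varepsilon)$. If some $u_i=1$, then $s_1\circ s_2$ cannot perform $a$. Otherwise its $a$-derivative gives mass $1-(1-u/\lambda)(1-v/\lambda)$ to processes that cannot perform $\surd$. So the distance is at least $u\boxplus v$. ∎

**Remark 3.4.** Bounds (a)–(d) are those of [GLT16, Propositions 3.1 and 3.2]. For the operators in (e), that paper states the bound $\max(u\boxplus\lambda^2v,\ \lambda^2u\boxplus v)$. This equals (e) when $\lambda=1$, but it is false when $\lambda<1$. For $\lambda=1/2$ and $u=v=1/4$ it equals $9/32$, whereas the processes above are at distance $5/16$.

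### 3.3 Compositional reasoning for non-recursive processes

**Definition 3.5.** An operator $f$ is *non-extensive* if $\mathbf d(f(\vec s),f(\vec t))\le\max_i\mathbf d(s_i,t_i)$ for all $\vec s,\vec t$. It is *non-expansive* if the same holds with the sum in place of the maximum.

**Theorem 3.6.** *For every $\lambda\in(0,1]$, probabilistic prefix, $+$ and $+_p$ are non-extensive, and all combinators of Section 3.1 are non-expansive.*

*Proof.* There is nothing to prove for constants, or when some argument distance is $1$. Otherwise use Proposition 3.1 and $u\boxplus v\le u+v$. ∎

The other binary combinators are not non-extensive. For $0<u=v<\lambda$, their attained bounds are at least $u\boxplus\lambda u>u$.

## 4. Recursive processes

### 4.1 Recursive process combinators

Table 2 gives the rules of [GLT16] for iteration ($x^n$, $x^\omega$), replication ($!^nx$, $!x$, $!_px$) and the Kleene stars ($x^*y$, $x^{*_p}y$). Its cost column uses the functions

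$$g_n(u)=u\sum_{0\le k<n}(\lambda-u)^k\quad(n\in\mathbb N\cup\{\omega\}),\qquad h_p(u)=\frac{u}{1-(1-p)(\lambda-u)}$$

on $[0,\lambda]$, and the abbreviation $M=\max(g_\omega(u),v)$. Note that $g_\omega(0)=0$, and that $g_\omega(u)=u/(1-\lambda+u)$ for $u>0$.

**Table 2.** Recursive combinators.

| Source | Premises | Label | Target | Cost |
|---|---|---|---|---|
| $x^0$, $!^0x$ | none | $\surd$ | $\delta(0)$ | $0$ |
| $x^{n+1}$, $!^{n+1}x$ | $x\xrightarrow{\surd}\mu$ | $\surd$ | $\mu$ | $u$ |
| $x^{n+1}$ | $x\xrightarrow{c}\mu$ | $c$ | $\mu;\delta(x^n)$ | $u\boxplus\lambda g_n(u)$ |
| $x^n$ | $x\xrightarrow{\surd}\mu,\ x\xrightarrow{c}\nu,\ m<n$ | $c$ | $\nu;\delta(x^m)$ | $u\boxplus\lambda g_m(u)$ |
| $!^{n+1}x$ | $x\xrightarrow{c}\mu$ | $c$ | $\mu\mid\mid\mid\delta(!^nx)$ | $u\boxplus\lambda g_n(u)$ |
| $x^\omega$ | $x\xrightarrow{c}\mu$ | $c$ | $\mu;\delta(x^\omega)$ | $u\boxplus\lambda g_\omega(u)$ |
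| $!x$ | $x\xrightarrow{c}\mu$ | $c$ | $\mu\mid\mid\mid\delta(!x)$ | $u\boxplus\lambda g_\omega(u)$ |
| $!_px$ | $x\xrightarrow{c}\mu$ | $c$ | $\mu\oplus_p(\mu\mid\mid\mid\delta(!_px))$ | $pu+(1-p)(u\boxplus\lambda h_p(u))$ |
| $x^*y$ | $x\xrightarrow{c}\mu$ | $c$ | $\mu;\delta(x^*y)$ | $u\boxplus\lambda M$ |
| | $y\xrightarrow{a}\nu$ | $a$ | $\nu$ | $v$ |
| $x^{*_p}y$ | $x\xrightarrow{c}\mu,\ y\xrightarrow{c}\nu$ | $c$ | $\nu\oplus_p(\mu;\delta(x^{*_p}y))$ | $pv+(1-p)(u\boxplus\lambda M)$ |
| | $x\xrightarrow{c}\mu,\ y\overset{c}{\nrightarrow}$ | $c$ | $\mu;\delta(x^{*_p}y)$ | $u\boxplus\lambda M$ |
| | $x\overset{c}{\nrightarrow},\ y\xrightarrow{c}\nu$ | $c$ | $\nu$ | $v$ |
| | $y\xrightarrow{\surd}\nu$ | $\surd$ | $\nu$ | $v$ |

### 4.2 Distance between recursive processes

**Proposition 4.1.** *The metric $\mathbf d$ obeys the following bounds:*

*(a) $g_n(u)$ for $x^n$ and $!^nx$;*

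*(b) $g_\omega(u)$ for $x^\omega$ and $!x$;*

*(c) $h_p(u)$ for $!_px$;*

*(d) $\max(g_\omega(u),v)$ for $x^*y$ and $x^{*_p}y$.*

*Proof.* Since $u\boxplus\lambda r=u+(\lambda-u)r$, we have, omitting the argument $u$,

$$g_{n+1}=u\boxplus\lambda g_n,\qquad g_\omega=u\boxplus\lambda g_\omega,\qquad h_p=pu+(1-p)(u\boxplus\lambda h_p).\tag{3}$$

By induction from $g_0=0$, each $g_n$ is monotone with values in $[0,\lambda]$, and hence so is $g_\omega=\sup_ng_n$. The function $h_p$ is increasing, with $h_p(\lambda)=\lambda$.

Add these operators and bounds to those of Proposition 3.1(b)–(e). The costs are then as in Table 2. For (a)–(c), they are at most the bounds by (3) and $u=g_1\le g_2\le\cdots$. For (d), the map $r\mapsto u+(\lambda-u)r$ has slope at most $1$ and fixes $g_\omega(u)\le M$. Hence $u\boxplus\lambda M\le M$, and also $v\le M$. Apply Theorem 2.4. ∎

**Proposition 4.2.** *For all prescribed argument distances in $[0,\lambda]\cup\{1\}$, and for $n\ge1$, the bounds of Proposition 4.1 are attained. They are read as $1$ when some argument distance is $1$.*

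*Proof.* Use $s_i,t_i$ from the proof of Proposition 3.3. The composites of the $t_i$ lie in $Q$. If some $u_i=1$, the composite of the $s_i$ can perform $b$. So assume that $u=u_1<1$ and $v=u_2<1$.

Call a context *idle* if it is a possibly empty nesting of $\varepsilon;[\cdot]$ and $\varepsilon\mid\mid\mid[\cdot]$. If $C$ is idle and $w\xrightarrow{c}\pi$ with $c\neq\surd$, then $C[w]\xrightarrow{c}C'[\pi]$ for some idle $C'$. Hence Lemma 3.2, for labels other than $\surd$, also holds for $\psi(w)=\inf_C\varphi(C[w])$, where $C$ ranges over idle contexts. Moreover $\psi\le\varphi$, and both $\psi(\varepsilon;w)$ and $\psi(\varepsilon\mid\mid\mid w)$ are at least $\psi(w)$. The $a_1$-transitions now give the following.

- For $w_n=s_1^n$ or $w_n={!^n}s_1$, we get $\psi(w_{n+1})\ge u\boxplus\lambda\psi(w_n)$. So $\psi(w_n)\ge g_n(u)$.
- For $w=s_1^\omega$, $!s_1$, $s_1^*s_2$ or $s_1^{*_p}s_2$, we get $\psi(w)\ge u\boxplus\lambda\psi(w)$. So $\psi(w)\ge g_n(u)$ for every $n$, and thus $\psi(w)\ge g_\omega(u)$. For the stars, the $a_2$-transition also gives $\psi(w)\ge v$.
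- For $w={!_p}s_1$, we get $\psi(w)\ge u+(1-p)(\lambda-u)\psi(w)$. So $\psi(w)\ge h_p(u)$. ∎

**Remark 4.3.** The bounds for $x^n$ and $x^\omega$ are those of [GLT16, Proposition 4.1]. The remaining items of that proposition need correction.

For the three replication operators it has $\lambda(\lambda-u)$ in place of $\lambda-u$. By Proposition 4.2, those bounds fail whenever $0<u<\lambda<1$ (and $n\ge2$).

For the star it has the actual distance $\mathbf d(s_1^\omega,t_1^\omega)$ in place of $g_\omega(u)$. This fails for $s_1=a.\varepsilon$, $t_1=a.a.\varepsilon$ and $s_2=t_2=b.0$. There $\mathbf d(s_1^\omega,t_1^\omega)=\mathbf d(s_2,t_2)=0$, but $\mathbf d(s_1^*s_2,t_1^*t_2)=\lambda$.

Finally, it bounds $\mathbf d(s_1^{*_p}s_2,t_1^{*_p}t_2)$ by $\mathbf d(s_1^*s_2,t_1^*t_2)$. For $s_1=t_2=a.0$ and $s_2=t_1=a.b.0$, these distances are $\lambda\lvert1-2p\rvert$ and $0$ respectively.

The continuity theorems of [GLT16] remain true, as we now show.

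### 4.3 Compositional reasoning for recursive processes

**Definition 4.4.** An operator $f$ is *$L$-Lipschitz continuous* if $\mathbf d(f(\vec s),f(\vec t))\le L\sum_i\mathbf d(s_i,t_i)$ for all $\vec s,\vec t$. It is *uniformly continuous* if for every $\eta>0$ there is $\eta'>0$ such that $\max_i\mathbf d(s_i,t_i)<\eta'$ implies $\mathbf d(f(\vec s),f(\vec t))<\eta$.

Lipschitz continuity clearly implies uniform continuity.

**Theorem 4.5.** *The recursive combinators are Lipschitz continuous with the following factors:*

*(a) $\sum_{k<n}\lambda^k\le n$ for $x^n$ and $!^nx$, for every $\lambda\in(0,1]$;*

*(b) $1/(1-(1-p)\lambda)$ for $!_px$, for every $\lambda\in(0,1]$;*

*(c) $1/(1-\lambda)$ for $x^\omega$, $!x$, $x^*y$ and $x^{*_p}y$, for every $\lambda\in(0,1)$.*

*Proof.* For $n=0$ the behavior does not depend on the argument. All other factors are at least $1$, so we may assume that the argument distances are below $1$. Now use Proposition 4.1 and $\lambda-u\le\lambda$. ∎

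Proposition 4.2 with $v=0$ shows that nothing more can be had.

- Letting $u\downarrow0$ shows that these factors are the least possible.
- The attained bounds exceed $u$ for $0<u<\lambda$ (and $n\ge2$), so these operators are not non-expansive.
- For $\lambda=1$ we have $g_\omega(u)=1$ for every $u>0$, so the operators in (c) are not uniformly continuous.

We also recover the continuity result of [GLT16] for the copy operator $\mathsf{cp}$, following the truncation argument given there. Its rules are

$$\frac{x\xrightarrow{a}\mu\quad a\notin\{\mathsf l,\mathsf r\}}{\mathsf{cp}(x)\xrightarrow{a}\mu}\qquad\qquad\frac{x\xrightarrow{\mathsf l}\mu\quad x\xrightarrow{\mathsf r}\nu}{\mathsf{cp}(x)\xrightarrow{\mathsf s}\mathsf{cp}(\mu)\mid\mathsf{cp}(\nu)}.$$

**Theorem 4.6.** *For $\lambda<1$, the operator $\mathsf{cp}$ is uniformly continuous.*

*Proof.* We show by induction on $k\in\mathbb N$ that $\mathsf{cp}$ is $2^k$-Lipschitz for $\mathbf d_k$. The case $k=0$ is trivial. For the step we may assume $u=\mathbf d_{k+1}(s,t)<1$. By Theorem 2.4, applied as in Proposition 3.1, the operator $\mid$ is non-expansive for $\mathbf d_k$. By Lemmas 2.2 and 2.1(b), transitions derived by the first rule are answered within $u$, and those derived by the second within $2^ku+2^ku$. So (B) completes the step.

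Next, $e\le e'+\eta$ implies $\mathbf B(e)\le\mathbf B(e')+\lambda\eta$ for every $\eta\ge0$. Hence $\mathbf d\le\mathbf d_k+\lambda^k$, and therefore

$$\mathbf d(\mathsf{cp}(s),\mathsf{cp}(t))\le2^k\,\mathbf d(s,t)+\lambda^k\qquad\text{for all }k.$$

Choose $k$ to make the second term small, and then take $\mathbf d(s,t)$ small enough. ∎

## 5. Conclusions

The compositionality theorems of [GLT16] follow from one induction (Theorem 2.4) and one numerical inequality per rule (Tables 1 and 2). The same computation gives the optimal distance bounds and Lipschitz factors. The protocol case study of [GLT16] takes $\lambda=1$, where the corrections for interleaving and replication make no difference.

General congruence principles for behavioral metrics are also available through up-to techniques [CPV16, BKP18] and categorical rule formats [Urb25]. They apply to more kinds of distance than Theorem 2.4, which relies on the probabilistic meaning of $\boxplus$. It would be interesting to know whether an equally small cost calculus exists for weak bisimulation metrics.
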